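\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Stab}{Stab}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title[Coherent and Virtually Special Hrushovski Extensions]{Coherent and Virtually Special Hrushovski Extensions of Cube Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every compact nonpositively curved cube complex $Y$ is a locally convex subcomplex of a compact nonpositively curved cube complex $R$ to which all partial local isometries of $Y$ extend, compatibly with composition. For a prescribed collection of partial local isometries, $R$ can be taken virtually special exactly when the associated multiple mapping torus is virtually special. This holds for every collection if $Y$ is special with hyperbolic fundamental group. We also characterize the collections for which $R$ can be taken special with $Y$ a controlled subcomplex. Without this requirement on the embedding, the existence of a special $R$ is undecidable.
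\end{abstract}

\maketitle

\section{Introduction}

Hrushovski \cite{Hr} proved that every finite graph is an induced subgraph of a finite graph whose automorphisms extend all of its partial automorphisms. Classes of structures for which the analogous statement holds are said to have the \emph{Hrushovski property}. Many classes of relational structures do, by work of Herwig--Lascar \cite{HL} and Hodkinson--Otto \cite{HO}, and so do finite metric spaces \cite{So}. Siniora--Solecki \cite{SS} studied the stronger \emph{coherent} property, in which the extensions respect composition. Hubi\v{c}ka--Kone\v{c}n\'y--Ne\v{s}et\v{r}il \cite{HKN} established it for broad classes of structures with relations and unary functions. These results do not apply directly to nonpositively curved cube complexes, where a square must be determined by a \emph{pair} of adjacent edges.

Cube complexes were first treated by Abdenbi--Wise \cite{AW}. Their first theorem embeds a compact nonpositively curved cube complex $Y$ in a compact nonpositively curved complex $R$ to which all partial local isometries extend. Their second theorem makes $R$ special and $Y$ locally convex, provided that $Y$ is special and the partial local isometries are \emph{controlled}. Three matters remain. The first theorem does not assert that $Y$ is locally convex, or even $\pi_1$-injective. The extensions need not respect inverses or compositions, a drawback raised in \cite{AW}. Finally, one would like to remove the control hypothesis. We settle the first two matters, and for the third we give exact criteria and counterexamples.

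We keep the basic construction of \cite{AW}: copies of $Y$ are placed over the vertices of a finite graph, joined by mapping cylinders, and the cylinders are then collapsed. In \cite{AW} the graph is chosen using the theorem of Ribes--Zalesskii \cite{RZ}. The conditions we need do not persist in deeper finite covers (Remark~\ref{rem:bigon}), so we choose the graph using the following theorem instead. Given a cover $K^\sharp\to K$ of graphs, a vertex $x$ of $K^\sharp$, and a set $\alpha$ of edges of $K$, let $x[\alpha]$ denote the set of vertices joined to $x$ by a path, possibly trivial, all of whose edges project into $\alpha$.

\begin{thm}[Otto {\cite[Theorem~9.4]{Ot}}]\label{thm:otto}
Every finite connected simplicial graph $K$ has a finite connected regular cover $K^\sharp$, to which every automorphism of $K$ lifts, with the following property. If $n\in\{2,3\}$ and $x_i,\alpha_i$ satisfy $x_{i+1}\in x_i[\alpha_i]$ for all $i\in\mathbb Z/n$, then for some $i$,
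\[x_i[\alpha_{i-1}\cap\alpha_i]\ \cap\ x_{i+1}[\alpha_i\cap\alpha_{i+1}]\neq\emptyset.\]
\end{thm}

In Otto's terminology, $K^\sharp$ is a component of the Cayley graph of a finite $3$-acyclic groupoid that is fully symmetric over $K$. The use of such groupoids to extend partial automorphisms of relational structures is due to Otto \cite{Ot2}; see also \cite{ABO}. Covers of hyperbolic special cube complexes with similar intersection properties appear in work of Huang--Wise \cite{HuW}. The symmetry in Theorem~\ref{thm:otto} serves us twice. It yields coherence, and it lets us pass to covers of two different graphs that agree on prescribed subgraphs. The latter is the key to virtual specialness.

A \emph{partial local isometry} of $Y$ will mean an isomorphism between nonempty locally convex subcomplexes of $Y$, not necessarily connected. Let $\cO$ be a collection of these. A \emph{Hrushovski extension} of $(Y,\cO)$ is a compact nonpositively curved cube complex $R$ that contains $Y$ \emph{as a locally convex subcomplex}, such that each $\varphi\in\cO$ is the restriction of an automorphism of $R$. Let $\langle\cO\rangle$ be the groupoid generated by $\cO$, in which $\psi\varphi$ is defined when the range of $\varphi$ equals the domain of $\psi$. The extension is \emph{coherent} if the elements $\varphi\in\langle\cO\rangle$ extend to automorphisms $\Phi_\varphi$ with $\Phi_{\psi\varphi}=\Phi_\psi\Phi_\varphi$ whenever $\psi\varphi$ is defined. It follows that $\Phi_{\varphi^{-1}}=\Phi_\varphi^{-1}$. The \emph{realization} of $(Y,\cO)$ is obtained from $Y$ by attaching $A\times[-1,1]$ for each $\varphi\colon A\to A'$ in $\cO$, via $(y,-1)\mapsto y$ and $(y,1)\mapsto\varphi(y)$. Our results are as follows.

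\begin{thm}\label{thm:npc}
Let $Y$ be a compact nonpositively curved cube complex and let $\cO$ consist of all its partial local isometries. Then $(Y,\cO)$ has a coherent Hrushovski extension $R$ with $\dim R=\dim Y$.
\end{thm}

\begin{thm}\label{thm:vs}
Let $Y$ be a compact nonpositively curved cube complex and let $\cO$ be any collection of partial local isometries of $Y$. The following are equivalent:
\begin{enumerate}
\item the realization of $(Y,\cO)$ is virtually special;
\item $(Y,\cO)$ has a virtually special Hrushovski extension;
\item $(Y,\cO)$ has a coherent virtually special Hrushovski extension.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:hyp}
Let $Y$ be a compact connected special cube complex with $\pi_1Y$ word-hyperbolic, and let $\cO$ consist of all its partial local isometries. Then $(Y,\cO)$ has a coherent virtually special Hrushovski extension.
\end{cor}

For special extensions we introduce \emph{tame} partial local isometries (Definition~\ref{defn:tame}). Tameness is checked by inspecting one map at a time, and every member of a controlled collection is tame. A subcomplex is \emph{controlled} if it satisfies the conditions imposed on domains and ranges in \cite{AW}; see Definition~\ref{defn:controlled}.

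\begin{thm}\label{thm:special}
Let $Y$ be a compact special cube complex. Then $(Y,\cO)$ has a special Hrushovski extension in which $Y$ is a controlled subcomplex if and only if every $\varphi\in\cO$ is tame. In that case the extension can be chosen coherent.
\end{thm}

\begin{thm}\label{thm:undec}
No algorithm decides whether $(Y,\cO)$ has a special Hrushovski extension, even when $Y$ is a compact connected special square complex with $\pi_1Y$ free and the domains are trees. Moreover, there is such a pair for which $\cO$ extends to automorphisms of a noncompact special complex containing $Y$, but of no compact one.
\end{thm}

Thus compact special cube complexes do not have the unrestricted Hrushovski property, and ``virtually'' cannot be deleted from Corollary~\ref{cor:hyp}. Nor can $Y$ be allowed to be merely virtually special (Example~\ref{exmp:wise}). We have not removed hyperbolicity from Corollary~\ref{cor:hyp}. It enters only through the combination theorem of Huang--Wise, and the statement without it would follow from \cite[Conjecture~1.5]{HuW}; see Remark~\ref{rem:conj}.

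Section~\ref{sec:cubes} fixes terminology. Section~\ref{sec:horizontal} gives criteria for a horizontal quotient to be nonpositively curved or special, and Section~\ref{sec:covers} produces covers that meet them. The positive results are proved in Section~\ref{sec:construction} and the negative ones in Section~\ref{sec:obstructions}.

\section{Special Cube Complexes}\label{sec:cubes}

\subsection{Cube Complexes and Local Isometries}
Cube complexes are not assumed to be connected. The vertices of the link of a vertex $x$ are the oriented edges with initial vertex $x$, and its simplices are the \emph{corners} of cubes at $x$. A cube complex is \emph{nonpositively curved} if all these links are flag simplicial complexes. A subcomplex $A$ is \emph{locally convex} if it contains a cube whenever it contains all the edges at one corner of that cube. An injective local isometry is an isomorphism onto a locally convex subcomplex.

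\subsection{Special Cube Complexes}
\emph{Parallelism} is the equivalence relation on oriented edges generated by pairs of opposite, equally directed sides of squares. We identify its classes with \emph{oriented hyperplanes}, and write $\bar a$ for the reverse of $a$. Two hyperplanes \emph{cross} if they are dual to the two edges at a corner of a square. A hyperplane \emph{meets} a subcomplex if it is dual to an edge of that subcomplex. A nonpositively curved cube complex is \emph{special} \cite{HW08} if:
\begin{enumerate}
\item[(S1)] no oriented edge is parallel to its reverse;
\item[(S2)] no hyperplane crosses itself;
\item[(S3)] distinct oriented edges with the same initial vertex are not parallel;
\item[(S4)] oriented edges with the same initial vertex that are dual to crossing hyperplanes form a corner of a square.
\end{enumerate}
It is \emph{virtually special} if some finite cover is special. Covers of special complexes are special, and compact virtually special complexes have residually finite fundamental groups \cite{HW08}.

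\subsection{Controlled Subcomplexes and Tame Maps}
The following conditions originate in \cite{HW10}.

\begin{defn}\label{defn:controlled}
A locally convex subcomplex $A$ of a special complex $Y$ is \emph{closed} if it contains every edge that has an endpoint in $A$ and is dual to a hyperplane meeting $A$. It is \emph{controlled} if, in addition, distinct hyperplanes of $A$ extend to distinct hyperplanes of $Y$, and non-crossing ones extend to non-crossing ones. A collection $\cO$ is \emph{controlled} if all its domains and ranges are.
\end{defn}

Given a locally convex $A\subset Y$, consider the subcomplex of $Y$ formed by the cubes all of whose edges are dual to hyperplanes meeting $A$. Let $A^+$ be the union of its components that intersect $A$. Then $A^+$ is locally convex and closed, and it meets the same hyperplanes as $A$. If $A$ is closed then $A^+=A$.

\begin{defn}\label{defn:tame}
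A partial local isometry $\varphi\colon A\to A'$ of a special complex $Y$ is \emph{tame} if there are:
\begin{enumerate}
\item a bijection $\varphi_*$ from the oriented hyperplanes of $Y$ meeting $A$ to those meeting $A'$, preserving crossing and non-crossing in $Y$;
\item an isomorphism $\varphi^+\colon A^+\to (A')^+$ that extends $\varphi$ and sends each oriented edge dual to $H$ to an oriented edge dual to $\varphi_*(H)$.
\end{enumerate}
\end{defn}

The map $\varphi$ determines $\varphi_*$, and then determines $\varphi^+$ by (S3). Hence tame maps form a groupoid, and $(\psi\varphi)^+=\psi^+\varphi^+$. The map $\varphi^+$ is itself tame, with closed domain and range. If $A$ and $A'$ are controlled then $\varphi$ is tame, with $\varphi^+=\varphi$.

\begin{lem}\label{lem:necessary}
Let $Y$ be a controlled subcomplex of a special complex $R$. If a partial local isometry $\varphi\colon A\to A'$ of $Y$ extends to $\Phi\in\Aut(R)$, then $\varphi$ is tame.
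\end{lem}
\begin{proof}
The oriented hyperplanes of $Y$, with their crossing relation, are identified with the oriented hyperplanes of $R$ that meet $Y$. So $\Phi$ induces the bijection $\varphi_*$. Since $Y$ is closed and locally convex in $R$, the subcomplexes $A^+$ and $(A')^+$ are the same whether they are formed in $Y$ or in $R$. Thus $\Phi(A^+)=(A')^+$, and we take $\varphi^+=\Phi|_{A^+}$.
\end{proof}

\section{Horizontal Quotient of a Graph of Spaces}\label{sec:horizontal}

\subsection{Graph of Spaces}
A \emph{graph of cube complexes} $X\to\Gamma$ over a connected graph $\Gamma$ is built from vertex-spaces $X_v$ and thick edge-spaces $X_e\times[-1,1]$. Throughout, $X_v$ and $X_e$ are nonempty, compact and nonpositively curved, but possibly disconnected, and the attaching maps are \emph{injective} local isometries. Then $X$ is nonpositively curved. Edges of vertex-spaces are \emph{vertical}, and the other edges of $X$ are \emph{horizontal}.

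Consider the graph whose vertices are the points of the vertex-spaces and whose edges are the segments $\{y\}\times[-1,1]$, for $y$ a point of an edge-space. Its components are the \emph{horizontal graphs} of $X$. They immerse in $\Gamma$, because the attaching maps are injective. When $X$ is compact, a horizontal graph meets each open cube of a vertex-space in boundedly many points. So there are only finitely many such immersions up to isomorphism.

A cover $\Gamma'\to\Gamma$ pulls $X$ back to a graph of cube complexes $X'\to\Gamma'$ that covers $X$. The horizontal graphs of $X'$ are the \emph{elevations} of those of $X$, that is, the components of their fiber products with $\Gamma'$.

\subsection{Horizontal Quotient}
As in \cite{AW}, the \emph{horizontal quotient} $X^E$ is obtained by collapsing each horizontal graph to a point. We call $X$ \emph{strict} if $\Gamma$ has no loops and every horizontal graph embeds in $\Gamma$. In that case no two points of a vertex-space are identified. Hence $X^E$ is a cube complex, and we regard all $X_v$ and $X_e$ as subcomplexes of it. For a cube $c$ of $X^E$, let $T_c\subset\Gamma$ consist of the vertices $v$ with $c\subset X_v$ and the edges $e$ with $c\subset X_e$. This is the image of the horizontal graph of an interior point of $c$, so it is a nonempty connected subgraph.

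\begin{defn}
A \emph{Helly family} in a graph is a set of nonempty connected subgraphs such that the intersection of two members is empty or a member, and any finitely many pairwise intersecting members have a common vertex.
\end{defn}

\begin{prop}\label{prop:npc}
Let $X\to\Gamma$ be compact and strict, and suppose that all the subgraphs $T_c$ belong to one Helly family. Then $X^E$ is nonpositively curved, and each vertex-space is locally convex in $X^E$.
\end{prop}
\begin{proof}
Let $a_1,\dots,a_k$ be the oriented edges at a corner of a cube $c$. We claim that
\begin{equation}\label{eq:corner}
T_c=T_{a_1}\cap\dots\cap T_{a_k}.
\end{equation}
The right side contains $T_c$ and is connected. Suppose one of its edges $e$ has an endpoint $v\in T_c$. Then $X_v$ contains $c$, and its locally convex subcomplex $X_e$ contains each $a_i$. So $c\subset X_e$, that is, $e\subset T_c$. This proves \eqref{eq:corner}.

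Every corner lies in a vertex-space, so its oriented edges are distinct. By \eqref{eq:corner}, two corners with the same oriented edges lie in a common vertex-space, so they are equal. Thus the links of $X^E$ are simplicial.

Suppose $a_1,\dots,a_k$ pairwise form corners of squares. Then the $T_{a_i}$ pairwise intersect, so they share a vertex $v$. By \eqref{eq:corner} all these squares lie in $X_v$. As $X_v$ is nonpositively curved, the $a_i$ form a corner of a cube. Finally, \eqref{eq:corner} says that a vertex-space containing the edges at a corner of $c$ contains $c$.
\end{proof}

\begin{rem}\label{rem:bigon}
Nonpositive curvature of the horizontal quotient cannot be obtained just by taking a sufficiently deep cover of $\Gamma$. Let $Y$ be a square, and let $\cO$ consist of the identity maps of two adjacent sides. The realization lies over a bouquet with fundamental group $F=\langle s,t\rangle$. Pull it back to the cover given by a finite index normal subgroup $N$, and take the horizontal quotient. The link at the common vertex of the two sides is the coset graph of $F/N$ with respect to $\langle s\rangle$ and $\langle t\rangle$. It contains a bigon if $s^k=t^k\neq1$ in $F/N$.

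Given any finite index normal $N_0$, choose $k\geq1$ with $s^k,t^k\in N_0$, and intersect $N_0$ with the kernel of the map $F\to\mathbb Z/2k$ sending $s,t\mapsto1$. The resulting subgroup produces a bigon. This contradicts the final assertion of the last lemma of \cite[Section~4]{AW}. We therefore use no results from \cite{AW}. Both of its main theorems are contained in Theorems~\ref{thm:npc} and~\ref{thm:special}.
\end{rem}

\subsection{Markings}
The next definition isolates what is needed for specialness.

\begin{defn}\label{defn:marking}
A \emph{marking} of a strict graph of cube complexes $X\to\Gamma$ consists of:
\begin{itemize}
\item a set of \emph{labels} with a fixed-point-free involution $\ell\mapsto\bar\ell$;
\item a connected subgraph $\Gamma_\ell=\Gamma_{\bar\ell}$ of $\Gamma$ for each label $\ell$;
\item a label $\lambda(a)$ for each oriented vertical edge $a$;
\item for each vertex $v$, a symmetric irreflexive relation $\pitchfork_v$ on $\{\ell: v\in\Gamma_\ell\}$, unaffected by applying the involution to either argument.
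\end{itemize}
We require:
\begin{enumerate}
\item[(M1)] Parallel oriented vertical edges have the same label, $\lambda(\bar a)=\overline{\lambda(a)}$, and $v\in\Gamma_{\lambda(a)}$ whenever $a\subset X_v$.
\item[(M2)] Distinct oriented edges $a,b$ of $X_v$ with the same initial vertex have distinct labels. They form a corner of a square if and only if $\lambda(a)\pitchfork_v\lambda(b)$.
\item[(M3)] If $e$ is an edge at $v$ and the initial vertex of $a\subset X_v$ lies in $X_e$, then $a\subset X_e$ if and only if $e\subset\Gamma_{\lambda(a)}$.
\item[(M4)] If an edge of $\Gamma_\ell\cap\Gamma_{\ell'}$ joins $u$ to $v$, then $\ell\pitchfork_u\ell'$ if and only if $\ell\pitchfork_v\ell'$.
\end{enumerate}
A vertex $v$ is \emph{faithful} if oriented edges of $X_v$ have the same label only when they are parallel in $X_v$, and have $\pitchfork_v$-related labels only when their hyperplanes cross in $X_v$.
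\end{defn}

\begin{prop}\label{prop:marked}
Let $X\to\Gamma$ be compact, strict and marked. Suppose that all the subgraphs $T_c$ and $\Gamma_\ell$ belong to one Helly family. Then $X^E$ is special. If $v$ is faithful, then $X_v$ is controlled in $X^E$.
\end{prop}
\begin{proof}
By Proposition~\ref{prop:npc}, $X^E$ is nonpositively curved. By (M1), $\lambda$ descends to the oriented edges of $X^E$ and is constant on its oriented hyperplanes. In particular (S1) holds.

If $a$ has initial vertex $x$, then
\begin{equation}\label{eq:edge}
T_a=T_x\cap\Gamma_{\lambda(a)}.
\end{equation}
Indeed, the right side is connected, and it contains $T_a$ by (M1) and (M3). By (M3), any of its edges with an endpoint in $T_a$ lies in $T_a$.

By \eqref{eq:edge}, two oriented edges with the same label and initial vertex lie in a common vertex-space. They are then equal by (M2). This gives (S3).

Now suppose that the hyperplanes dual to $a$ and $b$ cross, and put $\ell=\lambda(a)$ and $\ell'=\lambda(b)$. A square where they cross lies in some $X_u$, so $u\in\Gamma_\ell\cap\Gamma_{\ell'}$ and $\ell\pitchfork_u\ell'$. Since this intersection is connected, (M4) gives
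\begin{equation}\label{eq:cross}
\ell\pitchfork_v\ell'\quad\text{for every vertex }v\text{ of }\Gamma_\ell\cap\Gamma_{\ell'}.
\end{equation}
Irreflexivity gives (S2). If moreover $a$ and $b$ have the same initial vertex $x$, then $T_x$, $\Gamma_\ell$ and $\Gamma_{\ell'}$ pairwise intersect, and so they share a vertex $v$. By \eqref{eq:edge} both $a$ and $b$ lie in $X_v$. By \eqref{eq:cross} and (M2) they form a corner of a square. This gives (S4).

Every $X_v$ is closed: if $a$ has initial vertex $x\in X_v$ and its hyperplane meets $X_v$, then $v\in T_x\cap\Gamma_{\lambda(a)}=T_a$. When $v$ is faithful, distinct hyperplanes of $X_v$ have distinct labels, so they remain distinct in $X^E$. Non-crossing ones remain non-crossing by \eqref{eq:cross}.
\end{proof}

\begin{lem}\label{lem:covering}
Let $X\to\Gamma$ be compact and strict, and let $W\to X$ be a finite cover that is injective on each horizontal graph of $W$. Then the induced map $W^E\to X^E$ is a finite cover.
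\end{lem}
\begin{proof}
Regard $W$ as a graph of cube complexes over $\Gamma$ by taking full preimages of the vertex-spaces and edge-spaces. Each horizontal graph of $W$ maps isomorphically to one of $X$, so $W$ is strict. Let $w$ be a vertex of $W^E$ with image $x$, so that $T_w=T_x$. The link of $w$ is obtained by gluing its links in the $W_v$ along its links in the $W_e$, where $v$ and $e$ range over $T_w$. The covering map carries this gluing diagram isomorphically to the one for $x$. So $W^E\to X^E$ is a surjective combinatorial map inducing isomorphisms of links.
\end{proof}

\section{Separability and Helly Covers}\label{sec:covers}

\subsection{Covers of Graphs}
We use M.~Hall's theorem in the following standard form \cite{Ha,St}.

\begin{lem}\label{lem:hall}
Given finitely many immersions of finite connected graphs into a finite connected graph $\Gamma$, there is a finite cover of $\Gamma$ without loops in which all their elevations embed. Both properties persist in further covers.
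\end{lem}

\begin{lem}\label{lem:helly}
Fix $m$. To each connected graph $\Gamma$ with at most $m$ cells one can assign a finite connected regular cover $\Gamma^\sharp$ with the following properties. Call a closed path in $\Gamma$ \emph{null} if its lifts to $\Gamma^\sharp$ are closed.
\begin{enumerate}
\item If $f\colon\Gamma'\to\Gamma$ is an embedding, then a closed path $\sigma$ in $\Gamma'$ is null if and only if $f\sigma$ is null. In particular, automorphisms preserve null paths.
\item The components of the preimages in $\Gamma^\sharp$ of subgraphs of $\Gamma$ form a Helly family.
\end{enumerate}
\end{lem}
\begin{proof}
Let $K$ be a complete graph large enough to contain the second barycentric subdivision of every graph with at most $m$ cells. Let $K^\sharp$ be as in Theorem~\ref{thm:otto}. Embed the subdivided $\Gamma$ in $K$, and let $\Gamma^\sharp$ be a component of its preimage in $K^\sharp$. Any two embeddings differ by an automorphism of $K$, which lifts to the regular cover $K^\sharp$. So the set of null paths does not depend on the embedding. This proves (1).

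For (2), let $P_i$ be components of the preimages of subgraphs, and let $\alpha_i$ be the edge sets of these subgraphs in $K$. The vertex set of the subdivided $P_i$ is $x[\alpha_i]$, for any of its vertices $x$. If $x_0,x_1\in P_0\cap P_1$, the case $n=2$ of Theorem~\ref{thm:otto} gives $x_1\in x_0[\alpha_0\cap\alpha_1]$. Hence $P_0\cap P_1$ is connected, and it is a component of the preimage of the intersection of the two subgraphs.

If $P_0,P_1,P_2$ pairwise intersect, choose $x_i\in P_{i-1}\cap P_i$. The case $n=3$ provides a point of $(P_{i-1}\cap P_i)\cap(P_i\cap P_{i+1})$ for some $i$, so the three subgraphs share a vertex. For more than three, replace two of them by their intersection and use induction.
\end{proof}

For a compact graph of cube complexes $X\to\Gamma$, let $X^\sharp\to\Gamma^\sharp$ denote the pullback. In each argument we use a single value of $m$, large enough for the finitely many graphs to which $\sharp$ is applied.

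\begin{lem}\label{lem:sharp}
Let $X\to\Gamma$ be compact and strict. Then $(X^\sharp)^E$ is nonpositively curved, and the vertex-spaces of $X^\sharp$ are locally convex in it. If $X$ has a marking then $(X^\sharp)^E$ is special, and the vertex-spaces lying over faithful vertices are controlled.
\end{lem}
\begin{proof}
The pullback $X^\sharp$ is strict. Its subgraphs $T_c$ are components of the preimages of the corresponding subgraphs for $X$, so Proposition~\ref{prop:npc} applies by Lemma~\ref{lem:helly}(2).

A marking pulls back as follows. The new labels are the pairs $(\ell,P)$ with $P$ a component of the preimage of $\Gamma_\ell$, and $P$ is the associated subgraph. An oriented edge of $X^\sharp_v$ whose image has label $\ell$ receives the label $(\ell,P)$ with $v\in P$. The involution and the relations are those of the first coordinate. By (M3), this label is unchanged on moving an edge across a thick edge-space. Hence (M1)--(M4) and faithfulness are inherited, and Proposition~\ref{prop:marked} applies.
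\end{proof}

\subsection{Equivariant Quotients}
Let $F$ be a finitely generated virtually free group. An \emph{$F$-tree of cube complexes} is a graph of cube complexes $\widehat X\to\widehat\Gamma$ over a tree, with compatible actions of $F$ on $\widehat X$ and $\widehat\Gamma$. We require the action on $\widehat\Gamma$ to be cocompact with finite stabilizers. Call $N\leq F$ \emph{admissible} if it is torsion-free, normal and of finite index. Then $X_N=N\backslash\widehat X$ is a compact graph of cube complexes over $\Gamma_N=N\backslash\widehat\Gamma$, and $\pi_1\Gamma_N=N$.

Taking normal cores shows that the cover in Lemma~\ref{lem:hall}, applied to $\Gamma_N$, may be chosen to correspond to an admissible subgroup of $N$. In particular $X_N$ is strict for some admissible $N$. For such $N$ we put
\[R_N=(X_N^\sharp)^E.\]

\begin{lem}\label{lem:action}
The group $F$ acts on $R_N$ by automorphisms, and $\widehat X\to R_N$ is equivariant.
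\end{lem}
\begin{proof}
The cover $\Gamma_N^\sharp$ corresponds to the subgroup $N^\sharp$ of those $n\in N$ for which a path from $v$ to $nv$ in $\widehat\Gamma$ projects to a null path in $\Gamma_N$. This does not depend on $v$. Since $F$ acts on $\Gamma_N$ by automorphisms, Lemma~\ref{lem:helly}(1) shows that $N^\sharp$ is normal in $F$. So $F$ acts on $X_N^\sharp=N^\sharp\backslash\widehat X$, permuting the horizontal graphs.
\end{proof}

\begin{prop}\label{prop:vs}
If $X_{N_0}$ is virtually special for some admissible $N_0$, then $N$ and $m$ can be chosen so that $X_N$ is strict and $R_N$ is virtually special.
\end{prop}
\begin{proof}
Let $Z_0\to X_{N_0}$ be a finite special cover. The horizontal graphs of $Z_0$ immerse in $\Gamma_{N_0}$. Choose an admissible $N\leq N_0$ so that $\Gamma=\Gamma_N$ has no loops and all their elevations embed in $\Gamma$. Let $X=X_N$, and let $Z$ be the pullback of $Z_0$ to $\Gamma$. Then $Z$ is a finite special cover of $X$, and each horizontal graph of $Z$ embeds in $\Gamma$. So each horizontal graph of $Z$ maps isomorphically to one of $X$, and $X$ is strict.

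Split $Z$ as a graph of cube complexes $Z\to\Delta$, taking as vertex-spaces the full preimages of those of $X$, and as edge-spaces the \emph{components} of the preimages of those of $X$. Thus $\Delta$ arises from $\Gamma$ by replacing each edge by one or more parallel edges, and $Z\to\Delta$ is strict. Choose $m$ large enough for $\Gamma$ and $\Delta$, and let $Z^\sharp$ be the pullback of $Z$ to $\Delta^\sharp$.

We mark $Z\to\Delta$. The labels are the oriented hyperplanes of $Z$ dual to vertical edges, and $\lambda(a)$ is the one dual to $a$. The subgraph $\Delta_\ell$ is the image of the hyperplane $\ell$, and each $\pitchfork_v$ is the relation of crossing in $Z$. Conditions (M1), (M2) and (M4) follow at once from the definitions and the specialness of $Z$. For (M3), note that $Z_e\times\{0\}$ is a single hyperplane because $Z_e$ is connected, and that $e\subset\Delta_\ell$ exactly when $\ell$ crosses it. In that case (S4) shows that an edge dual to $\ell$ with initial vertex in $Z_e$ forms a square with the horizontal edge over $e$ at that vertex, and so lies in $Z_e$. The converse is clear. By Lemma~\ref{lem:sharp}, $(Z^\sharp)^E$ is special.

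Let $W$ be the fiber product of $Z^\sharp$ and $X^\sharp$ over $X$. It is a finite cover of each of them. A horizontal graph $T$ of $Z$ embeds both in $\Delta$ and in $\Gamma$. By Lemma~\ref{lem:helly}(1), a closed path in $T$ has closed lifts to $Z^\sharp$ if and only if it is null in $T$, and this holds if and only if its image in $X$ has closed lifts to $X^\sharp$. These conditions are therefore also equivalent to having closed lifts to $W$. Hence each horizontal graph of $W$ maps injectively to $Z^\sharp$ and to $X^\sharp$. By Lemma~\ref{lem:covering}, both maps
\[(Z^\sharp)^E\longleftarrow W^E\longrightarrow (X^\sharp)^E=R_N\]
are finite covers. So $W^E$ is a finite special cover of $R_N$.
\end{proof}

\subsection{Virtually Special Graphs of Spaces}
For the converse we use the following result of Shepherd \cite[Corollary~4.8]{Sh1}. Given finitely many connected locally convex subcomplexes of a compact virtually special cube complex, there is a finite special cover in which every component of the preimage of each of them is closed in the sense of Definition~\ref{defn:controlled}.

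\begin{prop}\label{prop:converse}
Let $R$ be compact and virtually special, and let $X\to\Gamma$ be a compact graph of cube complexes. Suppose each vertex-space is identified with a locally convex subcomplex of $R$ so that, for each edge $e$, the two attaching maps $X_e\to R$ differ by an automorphism of $R$. Then $X$ is virtually special.
\end{prop}
\begin{proof}
Orient $\Gamma$. For an edge $e$ from $u$ to $v$, let $\Phi_e\in\Aut(R)$ carry the attaching map at $u$ to the one at $v$. Consider the finite cover of $\Gamma$ with vertex set $\Gamma^0\times\Aut(R)$ and with edges from $(u,\Psi\Phi_e)$ to $(v,\Psi)$. Identify the vertex-space over $(v,\Psi)$ with $\Psi(X_v)$. After passing to a component of this cover, we may assume that every $\Phi_e$ is the identity. Then $X$ is a subcomplex of $R\times\Gamma$.

Apply Shepherd's result to the components of the edge-spaces to obtain $\overline R\to R$. Let $\overline X$ be the preimage of $X$ in the special complex $\overline R\times\Gamma$. Conditions (S1)--(S3) pass to the subcomplex $\overline X$.

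For (S4), let $a,b$ have the same initial vertex and be dual to crossing hyperplanes of $\overline X$. They are not both horizontal. If both are vertical, their images in $\overline R$ are dual to crossing hyperplanes, and so form a corner of a square. This square lies in the vertex-space by local convexity. If $b$ is horizontal, then its hyperplane is $A\times\{0\}$, where $A\subset\overline R$ is a component of the preimage of an edge-space. The hyperplane of $\overline R$ dual to $a$ meets $A$, and $A$ is closed. So $a\subset A$, and $a\times b$ is a square of $\overline X$.
\end{proof}

The fundamental group $G$ of a finite graph of groups has \emph{finite stature} if, for each vertex $v$ of the Bass--Serre tree, the infinite subgroups of the form $G_v\cap\bigcap_{u\in U}G_u$, where $U$ is any set of vertices, fall into finitely many $G_v$-conjugacy classes.

\begin{thm}[Huang--Wise {\cite[Theorem~1.4]{HuW}}]\label{thm:huw}
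Let a compact cube complex $X$ split as a graph of connected nonpositively curved cube complexes, with local isometries as attaching maps and with word-hyperbolic vertex groups. Then $X$ is virtually special if and only if $\pi_1X$ has finite stature.
\end{thm}

\begin{lem}\label{lem:stature}
Let $X$ be a compact graph of cube complexes whose vertex-spaces and edge-spaces are connected and special. Then $G=\pi_1X$ has finite stature.
\end{lem}
\begin{proof}
Subdivide the vertex-spaces and edge-spaces cubically, so that no two edges of a vertex-space that share an endpoint are dual to the same hyperplane. For a vertex $v$ of the Bass--Serre tree, call a subcomplex of $\widetilde X_v$ \emph{standard} if it is a component of the preimage of a locally convex subcomplex of $G_v\backslash\widetilde X_v$. Call its stabilizer in $G_v$ a \emph{standard subgroup} at $v$. These subgroups form finitely many $G_v$-conjugacy classes. We use the following fact, proved in \cite[Section~3]{Sh2} (compare \cite[Lemma~6.11]{HuW}): if $A,B\subset\widetilde X_v$ are standard, then the projection $C\subset A$ of $B$ onto $A$ is standard, and $\Stab(C)=\Stab(A)\cap\Stab(B)$.

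First, the intersection of any nonempty family of standard subgroups $P_i$ at $v$ is standard. Among the standard subcomplexes whose stabilizer is an intersection of finitely many $P_i$, choose $A$ with minimal image in $G_v\backslash\widetilde X_v$. For each $i$ there is a standard $C\subset A$ with stabilizer $\Stab(A)\cap P_i$. By minimality $C$ and $A$ have the same image, so $C=A$. Hence $\Stab(A)=\bigcap_iP_i$.

Second, $G_u\cap G_v$ is standard at $v$ for every $u$. We use induction on the distance, the case $u=v$ being clear. Let $e$ be the first edge on the path from $v$ to $u$, and let $v'$ be its other endpoint. Since the attaching maps are injective, $\widetilde X_e$ is standard in both $\widetilde X_{v'}$ and $\widetilde X_v$, with stabilizer $G_e$. By induction and the fact above, $G_u\cap G_v=G_e\cap(G_u\cap G_{v'})$ is the stabilizer of a standard subcomplex $C\subset\widetilde X_e\subset\widetilde X_{v'}$. The copy of $C$ in $\widetilde X_v$ is also standard. Its stabilizer preserves $\widetilde X_e$, so it is the same subgroup of $G_e$.

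The two assertions together give finite stature.
\end{proof}

\section{The Construction}\label{sec:construction}

We associate two trees of cube complexes to $(Y,\cO)$. In each, a vertex-space is identified with $Y$, and there are elements $[\varphi]\in F$ such that
\begin{equation}\label{eq:extend}
[\varphi]y\text{ and }\varphi(y)\text{ lie on the same horizontal graph, for all $y$ in the domain of }\varphi.
\end{equation}
By Lemmas~\ref{lem:sharp} and~\ref{lem:action}, whenever $X_N$ is strict, $R_N$ is then a Hrushovski extension of $(Y,\cO)$ in which $[\varphi]$ extends $\varphi$.

\begin{defn}[The free tree]
Let $F$ be free on symbols $[\varphi]$, for $\varphi\in\cO$. The vertex-spaces are the complexes $\{g\}\times Y$ for $g\in F$. For each $g$ and each $\varphi\colon A\to A'$ in $\cO$, there is an edge-space $A$ attached by $y\mapsto(g[\varphi],y)$ and $y\mapsto(g,\varphi(y))$. The group $F$ acts by left multiplication, \eqref{eq:extend} holds for $Y=\{1\}\times Y$, and $X_F$ is the realization.
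\end{defn}

\begin{defn}[The coherent tree]
Choose one object $A$ in each component of the finite groupoid $\langle\cO\rangle$, and let $G_A$ be its group of automorphisms in the groupoid. For each object $B$, let $A(B)$ be the chosen object in its component. Fix a morphism $\iota_B\colon A(B)\to B$, with $\iota_B$ the identity when $B=A(B)$. Let $F$ be the free product of the groups $G_A$ and of the free group on symbols $t_B$, for $B\neq A(B)$. Put $t_B=1$ when $B=A(B)$.

Let $\widehat\Gamma$ have vertex set $F\sqcup\bigsqcup_AF/G_A$, with an edge $(g,B)$ joining $g$ to $gt_BG_{A(B)}$ for each $g\in F$ and each object $B$. This is the Bass--Serre tree of a splitting of $F$ with trivial edge groups. The vertex-space over $g$ is $\{g\}\times Y$. The vertex-space over a coset $hG_A$ is the quotient of $hG_A\times A$ by $(hk,y)\sim(h,k(y))$ for $k\in G_A$, which is a copy of $A$. The edge-space over $(g,B)$ is $\{g\}\times B$, attached by the inclusion and by $(g,y)\mapsto(gt_B,\iota_B^{-1}(y))$. Left multiplication makes this an $F$-tree of cube complexes.
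\end{defn}

For $\varphi\colon B\to B'$ in $\langle\cO\rangle$, let $k=\iota_{B'}^{-1}\varphi\iota_B\in G_{A(B)}$ and define $[\varphi]=t_{B'}\,k\,t_B^{-1}$. Then
\begin{equation}\label{eq:coherent}
[\psi\varphi]=[\psi][\varphi]
\end{equation}
whenever $\psi\varphi$ is defined. For $y\in B$, the point $([\varphi],y)$ is joined by a horizontal segment to
\[\big(t_{B'}k,\iota_B^{-1}(y)\big)=\big(t_{B'},\iota_{B'}^{-1}\varphi(y)\big),\]
which is joined by a horizontal segment to $(1,\varphi(y))$. So \eqref{eq:extend} holds.

\begin{proof}[Proof of Theorem~\ref{thm:npc}]
Take the coherent tree, and an admissible $N$ with $X_N$ strict. Then $R_N$ is a Hrushovski extension, and it is coherent by \eqref{eq:coherent}. It is a union of copies of $Y$, so $\dim R_N=\dim Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vs}]
For $(1)\Rightarrow(2)$, apply Proposition~\ref{prop:vs} to the free tree with $N_0=F$. For $(2)\Rightarrow(1)$, apply Proposition~\ref{prop:converse} to the realization. Clearly $(3)\Rightarrow(2)$.

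For $(2)\Rightarrow(3)$, let $R$ be a virtually special Hrushovski extension. Every element of $\langle\cO\rangle$ extends to an automorphism of $R$, since it is a composition of elements of $\cO$ and their inverses. Take the coherent tree and any admissible $N_0$. Each vertex-space of $X_{N_0}$ can be identified with $Y$ or with an object of $\langle\cO\rangle$, so that the two attaching maps of each edge-space differ by an element of $\langle\cO\rangle$. By Proposition~\ref{prop:converse}, $X_{N_0}$ is virtually special. Proposition~\ref{prop:vs} now provides a virtually special $R_N$, which is coherent by \eqref{eq:coherent}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hyp}]
Split the realization with vertex-space $Y$ and with the components of the domains as edge-spaces. These are special, being locally convex in $Y$. By Lemma~\ref{lem:stature} and Theorem~\ref{thm:huw}, the realization is virtually special. Now apply Theorem~\ref{thm:vs}.
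\end{proof}

\begin{rem}\label{rem:conj}
Every compact graph of special cube complexes with injective attaching maps is a realization, with $Y$ the disjoint union of its vertex-spaces. By Theorem~\ref{thm:vs}, all pairs $(Y,\cO)$ with $Y$ compact and special have virtually special Hrushovski extensions if and only if all such graphs of cube complexes are virtually special. By Lemma~\ref{lem:stature}, the latter statement is a case of \cite[Conjecture~1.5]{HuW}, which asserts Theorem~\ref{thm:huw} for arbitrary virtually special vertex-spaces. We do not prove it here.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:special}]
Tameness is necessary by Lemma~\ref{lem:necessary}. Conversely, suppose each $\varphi\in\cO$ is tame. Since $(\psi\varphi)^+=\psi^+\varphi^+$, a coherent extension for $\{\varphi^+:\varphi\in\cO\}$ is also one for $\cO$. So we may assume that all morphisms of $\langle\cO\rangle$ are tame and all its objects are closed.

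Take the coherent tree. Each vertex-space or edge-space is a copy of $Y$ or of an object. Define its \emph{local labels} to be the oriented hyperplanes of $Y$ that meet it, equipped with reversal and with the relation of crossing in $Y$. This is well defined over a coset $hG_A$, because the elements of $G_A$ are tame. By tameness, each attaching map induces an injection of local labels that commutes with reversal and preserves crossing and non-crossing.

Let $\mathcal H$ be the graph whose vertices are the local labels of the vertex-spaces and whose edges are the local labels of the edge-spaces, with incidence given by these injections. Then $\mathcal H\to\widehat\Gamma$ is an $F$-equivariant immersion with finite fibers. By Lemma~\ref{lem:hall}, there is an admissible $N$ such that $X_N$ is strict and each component of $N\backslash\mathcal H$ embeds in $\Gamma_N$.

We mark $X_N$. The labels $\ell$ are the components of $N\backslash\mathcal H$, and $\Gamma_\ell$ is the image of $\ell$. Since components embed, the labels with $v\in\Gamma_\ell$ correspond bijectively to the local labels at $v$. In particular, reversal induces a fixed-point-free involution on labels. Let $\lambda(a)$ be the component containing the local label dual to $a$, and let $\pitchfork_v$ be the crossing relation on local labels at $v$.

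Condition (M1) holds by construction. Condition (M2) holds because $Y$ is special and the objects are locally convex. For (M3), note that $e\subset\Gamma_{\lambda(a)}$ exactly when the local label of $a$ comes from the edge-space over $e$. The condition follows, since each edge-space is either a closed subcomplex of a copy of $Y$ or the whole vertex-space. Condition (M4) holds because the injections of local labels preserve crossing and non-crossing. The vertices of $\Gamma_N$ represented by elements of $F$ are faithful.

By Lemma~\ref{lem:sharp}, $R_N$ is special and $Y$ is controlled in it. The extension is coherent by \eqref{eq:coherent}.
\end{proof}

\section{Obstructions}\label{sec:obstructions}

\begin{exmp}\label{exmp:wise}
Compact virtually special cube complexes do not have the Hrushovski property. Wise \cite{Wi} constructed a compact nonpositively curved square complex $Z$ such that $\pi_1Z$ is not residually finite and $Z$ splits as a graph of graphs whose attaching maps are immersions. Subdivide each $Z_e\times[-1,1]$ into thirds, and let $Y$ be the result of deleting the open middle thirds. Then $Y$ deformation retracts to a graph, so it is virtually special, for instance by \cite{Ag}. Let $\cO$ consist of the natural maps $Z_e\times\{-\frac13\}\to Z_e\times\{\frac13\}$. The realization is the subdivided $Z$, which is not virtually special. By Theorem~\ref{thm:vs}, $(Y,\cO)$ has no virtually special Hrushovski extension.
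\end{exmp}

To prove Theorem~\ref{thm:undec}, we use hyperplanes to encode the edge labels of a partial Cayley graph. Bridson--Wilton \cite{BW} proved related undecidability results for extensions of partial permutations.

Let $S$ be a finite set. An \emph{$S$-graph} is a connected oriented graph with edges labelled by $S$, in which every label occurs, and no two edges with the same label have the same initial vertex or the same terminal vertex. Cayley graphs of groups generated by the image of $S$ are examples. Embeddings of $S$-graphs preserve labels and orientations.

Given an $S$-graph $\Theta$, we build a square complex $Y(\Theta)$. Subdivide each edge labelled $s$ into consecutive edges labelled $(s,1)$ and $(s,2)$. Now there are no loops, and each vertex meets at most one edge with any given label. Add a vertex $z$. For each $\sigma\in S\times\{1,2\}$, add an edge $b_\sigma$ from $z$ to a new vertex $z_\sigma$. For each original vertex $u$ of $\Theta$, add an edge $c_u$ from $z$ to $u$. Finally, for each edge $e$ labelled $\sigma$, attach a square having $b_\sigma$ and $e$ as opposite, equally directed sides. Its other two sides are new edges, which we call \emph{rungs}.

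The links of $Y(\Theta)$ are forests, so it is nonpositively curved. Each square collapses through a rung, so $\pi_1Y(\Theta)$ is free. There are three kinds of hyperplanes:
\begin{itemize}
\item a hyperplane $H_\sigma$ dual to $b_\sigma$ and to the edges labelled $\sigma$;
\item a hyperplane $K_e$ dual to the two rungs of the square on $e$;
\item the midpoint of an edge $c_u$.
\end{itemize}
All are two-sided, and each vertex meets at most one edge dual to a given hyperplane. The only crossings are between $K_e$ and $H_\sigma$, for $e$ labelled $\sigma$. The edges dual to these two hyperplanes meet only at the four corners of the square on $e$. Hence $Y(\Theta)$ is special.

The tree $D_u=c_u\cup\bigcup_\sigma b_\sigma$ is locally convex. Let $\cO(\Theta)$ consist of the isomorphisms $D_u\to D_{u'}$ that fix each $b_\sigma$, for all original vertices $u,u'$.

\begin{prop}\label{prop:cayley}
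Let $\Theta$ be a finite $S$-graph.
\begin{enumerate}
\item If $\Theta$ embeds in the Cayley graph $C$ of a group, then $Y(\Theta)$ is locally convex in $Y(C)$, and the elements of $\cO(\Theta)$ extend to automorphisms of $Y(C)$.
\item If $Y(\Theta)$ is a subcomplex of a compact special complex $R$ and the elements of $\cO(\Theta)$ extend to automorphisms of $R$, then $\Theta$ embeds in the Cayley graph of a finite group.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Every corner of a square of $Y(C)$ involves a rung. If this rung lies in $Y(\Theta)$, then so does the square. This gives local convexity. Left multiplication by $u'u^{-1}$ induces an automorphism of $Y(C)$ that fixes each $b_\sigma$ and sends $c_u$ to $c_{u'}$.

(2) Let $Q\leq\Aut(R)$ be generated by the extensions. It fixes each $b_\sigma$, so it preserves the oriented hyperplane $J_\sigma$ of $R$ dual to $b_\sigma$. For vertices $x,y$ of $R$, write $x\cdot s=y$ if some path of length two from $x$ to $y$ has its oriented edges dual to $J_{(s,1)}$ and $J_{(s,2)}$, in this order. By (S3), $x\mapsto x\cdot s$ is a partial injection. It commutes with $Q$, and $u\cdot s=u'$ whenever $\Theta$ has an edge labelled $s$ from $u$ to $u'$.

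The original vertices of $\Theta$ lie in a single $Q$-orbit $\Omega$. Since $s$ labels some edge of $\Theta$ and $Q$ is transitive on $\Omega$, the map $x\mapsto x\cdot s$ is defined on all of $\Omega$ and permutes it. These permutations generate a finite group $P$. It acts freely on $\Omega$, because it commutes with a transitive group. So the $P$-orbit of a vertex of $\Theta$, with edges from $x$ to $x\cdot s$, is the Cayley graph of $P$. The connected graph $\Theta$ embeds in it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
By a theorem of Slobodskoi \cite{Sl}, no algorithm decides, given a finite presentation $G=\langle S\mid r_1,\dots,r_k\rangle$ and a word $w$, whether $w$ has nontrivial image in some finite quotient of $G$. We may assume that every letter of $S$ occurs in $w$ or in some $r_i$. Let $\Theta_0$ be the wedge of cycles spelling the $r_i$ and of a path spelling $w$, all starting at the wedge point. List the finitely many quotients of the labelled graph $\Theta_0$ that are $S$-graphs and in which the endpoints of this path remain distinct.

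We claim that $w$ survives in a finite quotient of $G$ if and only if some $\Theta$ on the list embeds in the Cayley graph of a finite group. Given such a quotient, take $\Theta$ to be the image of $\Theta_0$ in its Cayley graph. Conversely, given such an embedding, the $r_i$ label closed paths and $w$ does not, so the finite group is a quotient of $G$ in which $w$ survives. By Proposition~\ref{prop:cayley}, $\Theta$ has such an embedding if and only if $(Y(\Theta),\cO(\Theta))$ has a special Hrushovski extension. An algorithm for the latter problem would therefore contradict Slobodskoi's theorem.

For the second assertion, let $G$ be finitely presented and not residually finite, and let $w\neq1$ be trivial in every finite quotient. Let $\Theta$ be the image of $\Theta_0$ in the Cayley graph $C$ of $G$. By Proposition~\ref{prop:cayley}(1), $\cO(\Theta)$ extends to automorphisms of the special complex $Y(C)$. By Proposition~\ref{prop:cayley}(2) and the claim, it does not extend to automorphisms of any compact special complex containing $Y(\Theta)$.
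\end{proof}

\begin{thebibliography}{ABO25}

\bibitem[AW23]{AW} B.~Abdenbi and D.~T. Wise, \emph{The Hrushovski property for compact special cube complexes}, arXiv:2309.15974.

\bibitem[Ago13]{Ag} I.~Agol, \emph{The virtual Haken conjecture}, with an appendix by I.~Agol, D.~Groves and J.~Manning, Doc. Math. 18 (2013).

\bibitem[ABO25]{ABO} K.~Auinger, J.~Bitterlich and M.~Otto, \emph{Finite approximation of free groups II: the theorems of Ash, Herwig--Lascar and Ribes--Zalesskii, revisited and strengthened}, arXiv:2507.11685.

\bibitem[BW17]{BW} M.~R. Bridson and H.~Wilton, \emph{Undecidability and the developability of permutoids and rigid pseudogroups}, Forum Math. Sigma 5 (2017).

\bibitem[HW08]{HW08} F.~Haglund and D.~T. Wise, \emph{Special cube complexes}, Geom. Funct. Anal. 17 (2008).

\bibitem[HW10]{HW10} F.~Haglund and D.~T. Wise, \emph{Coxeter groups are virtually special}, Adv. Math. 224 (2010).

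\bibitem[Hal49]{Ha} M.~Hall, Jr., \emph{Coset representations in free groups}, Trans. Amer. Math. Soc. 67 (1949).

\bibitem[HL00]{HL} B.~Herwig and D.~Lascar, \emph{Extending partial automorphisms and the profinite topology on free groups}, Trans. Amer. Math. Soc. 352 (2000).

\bibitem[HO03]{HO} I.~Hodkinson and M.~Otto, \emph{Finite conformal hypergraph covers and Gaifman cliques in finite structures}, Bull. Symbolic Logic 9 (2003).

\bibitem[Hru92]{Hr} E.~Hrushovski, \emph{Extending partial isomorphisms of graphs}, Combinatorica 12 (1992).

\bibitem[HuW24]{HuW} J.~Huang and D.~T. Wise, \emph{Virtual specialness of certain graphs of special cube complexes}, Math. Ann. 388 (2024). Numbering follows arXiv:1904.06799.

\bibitem[HKN22]{HKN} J.~Hubi\v{c}ka, M.~Kone\v{c}n\'y and J.~Ne\v{s}et\v{r}il, \emph{All those EPPA classes (strengthenings of the Herwig--Lascar theorem)}, Trans. Amer. Math. Soc. 375 (2022).

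\bibitem[Ott17]{Ot2} M.~Otto, \emph{Amalgamation and symmetry: from local to global consistency in the finite}, arXiv:1709.00031.

\bibitem[Ott24]{Ot} M.~Otto, \emph{Acyclicity in finite groups and groupoids}, arXiv:1806.08664, version of February 2024.

\bibitem[RZ93]{RZ} L.~Ribes and P.~A. Zalesskii, \emph{On the profinite topology on a free group}, Bull. London Math. Soc. 25 (1993).

\bibitem[She23]{Sh1} S.~Shepherd, \emph{Imitator homomorphisms for special cube complexes}, Trans. Amer. Math. Soc. 376 (2023).

\bibitem[She24]{Sh2} S.~Shepherd, \emph{Product separability for special cube complexes}, arXiv:2412.08248.

\bibitem[SS20]{SS} D.~Siniora and S.~Solecki, \emph{Coherent extension of partial automorphisms, free amalgamation and automorphism groups}, J. Symb. Log. 85 (2020).

\bibitem[Slo81]{Sl} A.~M. Slobodskoi, \emph{Undecidability of the universal theory of finite groups}, Algebra i Logika 20 (1981).

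\bibitem[Sol05]{So} S.~Solecki, \emph{Extending partial isometries}, Israel J. Math. 150 (2005).

\bibitem[Sta83]{St} J.~R. Stallings, \emph{Topology of finite graphs}, Invent. Math. 71 (1983).

\bibitem[Wis07]{Wi} D.~T. Wise, \emph{Complete square complexes}, Comment. Math. Helv. 82 (2007).

\end{thebibliography}

\end{document}
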